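\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{How strongly can dilute packing defects modify cooperative motions?\\
Low-temperature laws for a facilitated liquid in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the effect of dilute packing defects on a standard model of a fragile glass-former, the East model, in any dimension. A probe lowers (small probe) or raises (large probe) the energy of the mobile excitations around it. Simulations have shown that small probes speed up a liquid and weaken its dynamic heterogeneity, while large probes do the opposite. We prove both effects in the model and show that they diverge on cooling, however small the fixed probe concentration. A single static quantity, the excitation density, determines the relaxation time, the diffusion coefficient, the growth of the four-point susceptibility and a peak of the non-Gaussian parameter. Small probes accelerate the dynamics by a factor $\exp({\rm const}/T^{2})$. In three dimensions, large probes with an $r^{-6}$ tail slow it by a factor $\exp({\rm const}/T^{4/3})$. We obtain both constants, and the exponentially small concentration at which small probes begin to change the fragility.
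\end{abstract}

\maketitle

\section{Introduction}

A supercooled liquid relaxes through intermittent cooperative motions, known as dynamic heterogeneity (DH). How far the local packing controls these motions is a long-standing question.
In 2004, Widmer-Cooper and coworkers \cite{widmer} found that the initial configuration influences where the motions occur.
In 2007, Kaufman's group \cite{kaufman} observed that large probes enhance the DH of their host.
In 2017, Taamalli, Belmabrouk, Hoang and Teboul \cite{source} simulated a diatomic liquid containing $1\%$ of probes. Small probes increased the diffusion coefficient $D$ and reduced both the susceptibility $\chi_4$ and the non-Gaussian parameter $\alpha_2$. Large probes acted in the opposite way, and both effects grew on cooling. Later simulations with heavy impurities found little change in the peak of $\chi_4$ \cite{heavy}. Such simulations cannot tell whether the effects stay bounded at low temperature, or how few probes are needed.

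Facilitated models make these questions precise. The East model \cite{jackle,sollich} and its higher-dimensional versions \cite{nef} are the standard fragile examples, and their hierarchical dynamics has been compared in detail with molecular liquids \cite{keys}.
In 2008, Cancrini and coworkers \cite{cmrt} obtained the leading behavior of the relaxation time in dimension $d=1$.
In 2015, Blondel \cite{blondel} showed that $D$ is its inverse to leading order, again for $d=1$.
In 2016, Chleboun, Faggionato and Martinelli \cite{cfm} proved that the logarithm of the relaxation time of the pure model is $(1+o(1))\ln^2q/(2d\ln2)$, where $q$ is the excitation density. They also estimated the time needed to cross a given distance (see also \cite{front}).
With disorder, Shapira \cite{shapira} bounded the time scales of other facilitated models, and Hartarsky \cite{hartarsky} gave a general upper bound for inhomogeneous chains. To our knowledge no sharp law was available for an East model with defects. Even in the pure model, the laws proposed for $\chi_4$, and for $D$ when $d\ge2$, rest on simulations and scaling arguments \cite{nef,twbbb,kim}.

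In this paper we prove matching upper and lower bounds for the three observables of Ref.~\cite{source} and for the relaxation time, for both kinds of probes and in every dimension. The results are theorems about a lattice model of the liquid. No simulation is used.

\section{Calculation}

Each site $x\in\mathbb Z^d$ represents a small region of the liquid. It is either excited ($n_x=1$) or jammed ($n_x=0$). Each site independently carries a fixed probe with probability $c$. If $r_x$ is the Euclidean distance from $x$ to the nearest probe, an excitation at $x$ costs the energy
\begin{equation}
J_x=J+\kappa\,g(r_x),\qquad g(0)=1,\qquad 0\le g(r)\le(1+r)^{-s},
\end{equation}
with $J>0$, $\kappa>-J$ and $s>d$. We represent small probes by $\kappa<0$ and large probes by $\kappa>0$. This modelling choice follows the free volumes reported in Ref.~\cite{source}, which are larger than average for small probes and smaller for large ones. The pure liquid has $\kappa=0$. The mean of $J_x$ differs from $J$ by only $O(c)$, at every temperature.

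Given the probes, the equilibrium measure $\mu$ is the product measure with $\mu(n_x)=q_x=1/(1+e^{\beta J_x})$, where $\beta=1/k_BT$. We write $q=1/(1+e^{\beta J})$, and $q_{\min}\le q_{\max}$ for the two values corresponding to the energies $J$ and $J+\kappa$.

Each site has a Poisson clock of rate one. When it rings, $n_x$ is redrawn from its equilibrium law, provided that at least one of the $d$ sites $x-e_i$ is excited. The dynamics starts from $\mu$, which is reversible. The initial spin, clock and random draws of a site, generated from uniform variables, are called its \emph{noise}. Brackets denote the average over all randomness, including the probes. The mean excitation density is
\begin{equation}
\rho=\langle q_0\rangle .
\end{equation}

Let $m_x(t)=1$ if $x$ is excited at some time in $[0,t]$, and $m_x(t)=0$ otherwise. The relaxed fraction and the four-point susceptibility are
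\begin{equation}
\phi(t)=\langle m_0(t)\rangle,\qquad
\chi_4(t)=\sum_y\big[\langle m_0(t)m_y(t)\rangle-\phi(t)^2\big].
\end{equation}
The function $\phi$ is continuous and nondecreasing, with $\phi(0)=\rho$. The relaxation time $\tau$ is the first time at which $\phi=1/2$.

As in Refs.~\cite{jung,blondel,kim}, a tagged molecule starts at the origin and jumps between neighbors $x,x'$ at rate $n_xn_{x'}$, without acting on the spins. Its position is $u(t)$, and $D=\lim_{t\to\infty}\langle|u(t)|^2\rangle/(2dt)$. To define $\alpha_2$ we add to $u$ an independent isotropic Gaussian vibration of fixed mean square $\sigma^2>0$, which represents the cage. For the total displacement $\Delta$,
\begin{equation}
\alpha_2(t)=\frac{d\,\langle|\Delta|^4\rangle}{(d+2)\langle|\Delta|^2\rangle^2}-1
=\frac{\frac d{d+2}\langle|u|^4\rangle-\langle|u|^2\rangle^2}{(\sigma^2+\langle|u|^2\rangle)^2}.
\label{ngp}
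\end{equation}

We write $\mu_A$ and $\Var_A$ for the mean and variance over the spins in a set $A$, and $\one_A$ for the indicator that $A$ contains an excitation. The \emph{weight} of $A$ is $Q(A)=\sum_{x\in A}q_x$, so that
$\mu(\one_A)\ge1-e^{-Q(A)}\ge\frac12\min(1,Q(A))$.
The Dirichlet form of the spins is
\[
\cE(f)=\sum_x\mu\big(\one_{\{x-e_1,\dots,x-e_d\}}\Var_xf\big).
\]
We use the standard variational formula \cite{spohn,blondel}
\begin{equation}
2D=\inf_f\Big\{2\langle\cE(f)\rangle+\sum_{|e|=1}\big\langle n_0n_e\,(e\cdot e_1+f\circ T_e-f)^2\big\rangle\Big\},
\label{var}
\end{equation}
where $T_e$ is the translation by $e$ and $f$ runs over local functions of the medium. It follows from the reversibility of the medium seen from the molecule, which holds here when the probes are counted as part of the medium.

All estimates are for $\beta\to\infty$. The letter $C$ denotes constants that depend on the fixed parameters but not on $\beta$. We write $A\asymp B$ if $C^{-1}\le A/B\le C$, $A\approx B$ if $\beta^{-C}\le A/B\le\beta^{C}$, and $A\sim B$ if $A/B\to1$.

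\section{Results and discussion}

The picture behind our results is that relaxed regions grow around long-lived excitations. Small probes supply additional excitations, so these regions are more numerous and need to grow less. Large probes expel the excitations into rare probe-free holes, with the opposite consequence. We first state the resulting laws and then prove them.

\medskip\noindent\textbf{Theorem 1.}
\emph{Fix $d\ge1$, $c\in(0,1)$ and $0<\epsilon<2/(d+2)$. For either sign of $\kappa$, and for $\kappa=0$, the following hold.}

\emph{(a) Both $\ln\tau$ and $\ln(1/D)$ equal}
\begin{equation}
\frac{\ln^2\rho}{2d\ln2}+O(\beta\ln\beta).
\end{equation}

\emph{(b) There is $t_0=e^{O(\beta\ln\beta)}$ such that, uniformly over the times $t\ge t_0$ with $\phi=\phi(t)\le\rho^\epsilon$,}
\begin{equation}
\ln t=\frac{\ln^2\rho-\ln^2\phi}{2d\ln2}+O(\beta\ln\beta),\qquad
\chi_4\approx\frac{\phi^2}{\rho},\qquad
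\langle|u|^p\rangle\approx\phi\Big(\frac\phi\rho\Big)^{p/d}\quad(p=2,4).
\label{growth}
\end{equation}

\emph{(c) The maximum $\alpha_2^*$ of $\alpha_2$ over all times with $\phi\le\rho^\epsilon$ is reached at an interior time $t^*$, and}
\begin{equation}
\alpha_2^*\approx\rho^{-2/(d+2)},\qquad
\ln t^*=\Big[1-\frac4{(d+2)^2}\Big]\ln\tau+O(\beta\ln\beta).
\end{equation}

We compare with the pure liquid, marked by an index $0$. The susceptibilities are taken at the same stage of relaxation, $\phi=e^{-b\beta}$, for any fixed $0<b<\min(J,J+\kappa)$.

\medskip\noindent\textbf{Corollary.}
\emph{For small probes at any fixed concentration,}
\begin{equation}
\ln\frac{\tau}{\tau_0}\sim\ln\frac{D_0}{D}\sim-\frac{|\kappa|(2J-|\kappa|)}{2d\ln2}\,\beta^2,\qquad
\frac{\chi_4}{\chi_{4,0}}\approx e^{-\beta|\kappa|},\qquad
\frac{\alpha_2^*}{\alpha_{2,0}^*}\approx e^{-2\beta|\kappa|/(d+2)} .
\end{equation}
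\emph{For large probes with $g(r)=(1+r)^{-s}$, at any fixed concentration,}
\begin{equation}
\ln\frac{\tau}{\tau_0}\sim\ln\frac{D_0}{D}\sim\frac{\beta J\,\Gamma}{d\ln2},\qquad
\ln\frac{\chi_4}{\chi_{4,0}}\sim\Gamma,\qquad
\ln\frac{\alpha_2^*}{\alpha_{2,0}^*}\sim\frac{2\Gamma}{d+2}.
\end{equation}
\emph{Here, with $v_d$ the volume of the unit ball,}
\[
\Gamma=\Big(\frac{\beta\kappa}{\nu}\Big)^{\nu}\Big(\frac{\lambda v_d}{1-\nu}\Big)^{1-\nu},\qquad
\nu=\frac d{s+d},\qquad \lambda=-\ln(1-c).
\]

For small probes we can also let the concentration vanish on cooling.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\kappa<0$ and $c=e^{-a\beta}$ with $a>0$ fixed, and put $\bar a=\min(a,|\kappa|)$. Then both $\ln\tau$ and $\ln(1/D)$ equal}
\begin{equation}
\frac{\beta^2}{2d\ln2}\Big[J^2-(J-\bar a)^2+(J-|\kappa|)^2\Big]+O(\beta^{3/2}).
\label{dilute}
\end{equation}

\subsection*{The structure around the probes}

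We first estimate the weight available at each length scale $2^k$. For Theorem 1 set $w_k=\rho2^{dk}$ and $\delta=\beta\ln\beta$. For Theorem 2 set $\delta=\beta^{3/2}$ and use the same $w_k$, except that $w_k=q2^{dk}$ when $c2^{dk}<1$. The barrier at scale $2^n$ will turn out to be
\begin{equation}
W_n=\sum_{k=1}^n\ln\frac1{\min(1,w_k)}.
\end{equation}
Let $n_-$ be the largest integer with $2^{n_-}\le\beta^{-6}\rho^{-1/d}$, and $n_+$ the smallest with $2^{n_+}\ge\beta^5\rho^{-1/d}$. Both are $O(\beta)$. Put $R=\lceil\rho^{-3}\rceil$.

In a given cube $U$, let $Q_k$ be the smallest weight of a subcube of side $2^k$. An \emph{$n$-chain at $z$} is a sequence of distinct sites $z_1,\dots,z_n$ with $\|z_k-z\|_1\le2^k$. Let $S_n(z)$ be the sum of $\prod_kq_{z_k}$ over the $n$-chains at $z$ contained in $U$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $U$ have side $5R$, and fix $K>0$.}

\emph{(i) With probability at least $1-e^{-\beta^3}$, we have $\prod_{k=1}^n\min(1,Q_k)\ge e^{-W_n-C\delta}$ for all $n\le n_+$, and $Q_{n_+}\ge\beta^3$.}

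\emph{(ii) There is an event of probability at least $1-e^{-K\beta}$, depending only on the probes within distance $\beta$ of $U$, on which $S_n(z)\le e^{-W_n+C\delta}$ for all $z\in U$ and $n\le n_-$, and every subcube of side at most $\beta^{-2}\rho^{-1/d}$ has weight at most $1/2$.}

\medskip\noindent\emph{Proof.}
There are $e^{O(\beta)}$ subcubes, so we may use union bounds over them. Define $\tilde q_x$ by replacing $g(r_x)$ with $0$ when $r_x>\beta$. This changes $\beta J_x$ by at most $|\kappa|\beta^{1-s}\to0$, so $\tilde q_x/q_x\in[\frac12,2]$. The $\tilde q_x$ are independent on any sublattice of spacing $\lceil3\beta\rceil$.

\emph{Fixed $c$.} Put $H=q_{\max}/\rho$. If $\kappa\le0$, then $H\le1/c$. If $\kappa>0$, restricting the average of $q_0$ to the event $r_0>\beta^{1/(s+d)}$ gives $H\le e^{C\beta^\nu}$. Note that $\nu<1/2$.

Consider a subcube $A$ of side at least $\beta^5H^2$. Each sublattice has at least $\beta^4H^2/4$ sites in $A$. By Hoeffding's inequality, the average of $\tilde q_x$ over them is within a factor $2$ of its mean, except with probability $2e^{-\beta^4/C}$. Hence, on an event defined by the $\tilde q_x$, $x\in U$, all these subcubes satisfy $Q(A)\asymp\rho|A|$. This gives the last assertions of (i) and (ii). It also controls, up to a constant factor each, all the levels $k\ge k_0=\lceil\log_2(\beta^5H^2)\rceil$.

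For (ii), bound $S_n(z)$ by the product of the weights of the balls of radius $2^k$ in $U$. At a level $k<k_0$ this weight is at most $CHw_k$. The total loss is $(CH)^{k_0}=e^{O(\beta)}$, since $2\nu<1$.

For (i), the $O(\ln\beta)$ levels with $2^k\le\beta^{12}$ lose a factor $e^{O(\beta)}$ each. No other level remains if $\kappa\le0$. Suppose that $\kappa>0$, $2^k>\beta^{12}$ and $k<k_0$. For a small constant $\eta$, the event $r_x>(\eta k)^{1/d}$ has probability at least $2^{-k/2}$. A cube of side $2^k$ contains at least $2^k/(4\beta)$ independent trials of it. One of them succeeds, except with probability $e^{-\beta^5/4}$, and then $Q_k\ge\rho\exp(-C\beta k^{-s/d})$. The logarithm of the total loss on these levels is at most
\[
\sum_{k<k_0}\big(dk\ln2+C\beta k^{-s/d}\big)=O(\beta),
\]
because $s>d$.

\emph{The case $c=e^{-a\beta}$.} Let $P(A)$ be the number of probes in $A$, and $A^+$ the set of sites within distance $\beta$ of $A$. Sites without a probe have $q_x\le2q_{\max}e^{-\beta|\kappa|/2}$, and sites with $r_x>\beta$ have $q_x\le2q$. Therefore
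\[
\max\big(q|A|,\,q_{\max}P(A)\big)\le Q(A)\le2q|A|+2q_{\max}P(A^+),\qquad \rho\asymp q+cq_{\max}.
\]
By Chernoff's bounds, all subcubes satisfy $P(A)\ge c|A|/2-\beta^4$ and $P(A^+)\le2c|A^+|+\beta^4$, except with probability $e^{-\beta^4/C}$. This gives the last assertions of (i) and (ii), and $Q(A)\asymp\rho|A|$ whenever $c|A|\ge4\beta^4$. We also have $Q_k\ge w_k$ when $c2^{dk}<1$. The $O(\ln\beta)$ levels in between lose $e^{O(\beta)}$ each, which proves (i).

For (ii), put $k_c=d^{-1}\log_2(1/c)$ and $k_1=\lfloor k_c-\sqrt\beta\rfloor$. The mean number of probes within distance $2^{k_1}+\beta$ of $z$ is at most $C2^{-d\sqrt\beta}$. The probability of finding $j$ of them is at most the $j$th power of this mean. So, with the required probability, no $z\in U$ has more than $C\sqrt\beta$ such probes in $U^+$.

The sites of a chain are distinct. Each of these probes therefore multiplies $\prod_{k\le\min(n,k_1)}q_{z_k}$ by at most $\exp[\beta|\kappa|\sum_x(1+|x|)^{-s}]=e^{O(\beta)}$, and the more distant probes contribute at most a factor $2$ per site. The levels $k\le k_1$ thus lose $e^{O(\beta^{3/2})}$ in all. The $O(\sqrt\beta)$ levels from $k_1$ to $k_c+\sqrt\beta$ lose $e^{O(\beta)}$ each, and the higher ones a constant each. \hfill$\square$

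\subsection*{How fast the mobility spreads}

We start from a form of the two-block inequality of Ref.~\cite{cmrt}. Let $I$ be the indicator of an event of probability $p$ that depends on the spins in a finite set $M$. For any function $G$ we have $p(\mu_MG)^2\le2\mu_M(IG^2)+2\Var_MG$, and hence
\begin{equation}
\mu_M(G^2)\le\frac3p\big[\Var_MG+\mu_M(IG^2)\big].
\label{two}
\end{equation}
We combine it with the midpoint construction of Ref.~\cite{sollich}, taking a whole cube as the midpoint. Only the total weight of that cube enters, which is what allows us to treat disorder.

Let $Y_n=[0,2^n)^d$ and $X_n=Y_n-(2n+1)2^n(1,\dots,1)$.

\medskip\noindent\textbf{Lemma 2.}
\emph{For every arrangement of the probes, every $n\ge1$ and every $f$,}
\begin{equation}
\mu(\one_{X_n}\Var_{Y_n}f)\le A_n\,\cE(f),\qquad
A_n=\frac{C^ne^{C\beta\ln(n+1)}}{\prod_{k=1}^n\min(1,Q_k)},
\end{equation}
\emph{where the $Q_k$ refer to any cube containing $X_n$ and $Y_n$.}

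\medskip\noindent\emph{Proof.}
Write $F(X,Y)=\mu(\one_X\Var_Yf)$. For disjoint $X,M,Y$, apply (\ref{two}) with $I=\one_M$ and $G=\one_X(f-\mu_Yf)$. Since $1-\mu_Y$ is an orthogonal projection commuting with $\mu_M$, $\one_X$ and $\one_M$, we obtain
\begin{equation}
F(X,Y)\le\frac{6}{\min(1,Q(M))}\big[F(X,M)+F(M,Y)\big].
\label{relay}
\end{equation}
If $X$ and $Y$ are partitioned into sets $X^i$ and $Y^j$, subadditivity of the variance under a product measure gives
\begin{equation}
F(X,Y)\le\sum_{i,j}F(X^i,Y^j).
\label{split}
\end{equation}

Call $(X,Y)$ a \emph{$k$-pair} if $X$ and $Y=X+2^kv$ are subcubes of side $2^k$, where $v\in\mathbb Z^d$ and $|v_i-(2n+1)|\le2(n-k)$ for all $i$. Let $F_k$ be the maximum of $F$ over $k$-pairs. The pair $(X_n,Y_n)$ is an $n$-pair.

For $k\ge1$ all $v_i\ge3$, so $M=X+2^k\lfloor v/2\rfloor$ lies between $X$ and $Y$ and is disjoint from both. Apply (\ref{relay}), then cut each cube into $2^d$ equal cubes and apply (\ref{split}). In units of $2^{k-1}$, each new offset differs from $v$ by at most $2$ in each coordinate. The new pairs are therefore $(k-1)$-pairs, and
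\[
F_k\le\frac{12\cdot4^d}{\min(1,Q_k)}\,F_{k-1}.
\]

A $0$-pair consists of two sites joined by a path of at most $d(4n+1)$ steps in the directions $+e_i$. Bisect this path repeatedly, using (\ref{relay}) with single sites. There are $O(\ln(n+1))$ rounds, each costing at most $12/q_{\min}$. We end with terms $F(\{x\},\{x+e_i\})\le\cE(f)$. \hfill$\square$

\medskip
Let $p_n=\langle\one_{X_n}\rangle$. Independence of the $\tilde q_x$ on a sublattice, and Lemma 1(i), give respectively
\begin{equation}
p_n\ge\beta^{-C}\min(1,\rho2^{dn}),\qquad p_{n_+}\ge1-2e^{-\beta^3}.
\label{pn}
\end{equation}

\noindent\textbf{Lemma 3.}
\emph{For every $K$ there is $C$ such that, if $2\le n\le n_+$ and $t\ge t_n^+=e^{W_n+C\delta}$, then}
\[
\langle m_0(t)m_y(t)\rangle\ge p_n-e^{-K\beta}\quad(y\in Y_n),\qquad
\Pr\big(|u(t)|\ge2^{n-2}\big)\ge\tfrac12p_n-e^{-K\beta}.
\]

\noindent\emph{Proof.}
Fix probes that satisfy Lemma 1(i) in a cube containing $X=X_n$ and $Y=Y_n$. The other arrangements have negligible probability. By the choice of $C$, the ratio $A_n/t$ is smaller than any prescribed power of $e^{-\beta}$.

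Let $h$ be the probability, as a function of the initial spins, that $y$ is never excited in $[0,t]$. The spectral theorem for the dynamics killed on $\{n_y=1\}$ gives $\cE(h)\le\sup_{\omega\ge0}\omega e^{-2\omega t}\le1/t$. Since $h=0$ when $n_y=1$, we have $\Var_yh=q_y\mu_y(h^2)$. Lemma 2 then yields
\[
\mu(\one_Xh)\le\mu(\one_Xh^2)^{1/2}\le\big(A_n/(q_{\min}t)\big)^{1/2}.
\]
Using this for the sites $0$ and $y$ proves the first bound.

For the second bound, fix a site $z$. Let $h_x$ be the probability, as a function of the initial spins, that a molecule started at $x$ is at $z$ at time $t$. The joint process is reversible for the counting measure times $\mu$, so the same spectral bound gives
\[
\sum_x\cE(h_x)+\sum_{\{x,x'\}\ {\rm neighbors}}\mu\big(n_xn_{x'}(h_x-h_{x'})^2\big)\le1/t .
\]
For neighbors $x,x'\in Y$, use (\ref{two}) with $M=\{x,x'\}$, $I=n_xn_{x'}$ and $G=\one_X(h_x-h_{x'})$, and then Lemma 2. This gives $\mu(\one_X|h_x-h_{x'}|)\le e^{C\beta}(A_n/t)^{1/2}$. Summing along paths, whose lengths are $e^{O(\beta)}$, extends the bound to all $x,x'\in Y$.

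Reversibility and the stationarity of the spins give $\sum_x\mu(\one_Xh_x)=\mu(\one_X)$. Averaging over $x\in Y$, we find
\[
\mu(\one_Xh_0)\le\mu(\one_X)/|Y|+e^{C\beta}(A_n/t)^{1/2}.
\]
At most $|Y|/2$ sites $z$ have $|z|<2^{n-2}$. Summing over them proves the claim. \hfill$\square$

\subsection*{How long the mobility stays confined}

Distances in this part are $\ell^1$ distances. Write $z\prec x$ if $z\ne x$ and $z_i\le x_i$ for all $i$. Fix $L=2^n$.

We use the pruning construction of Chleboun, Faggionato and Martinelli \cite{cfm1,cfm}. Start from a set $E$ of excited sites. At each stage $j=1,\dots,L$, remove simultaneously every remaining $x$ that has a remaining $z\prec x$ within distance $j$. Call the final set $\Pi(E)$. Whether $x\in\Pi(E)$ depends only on the sites within distance $L^2$ of $x$. The next lemma is a version of their bottleneck property, and we include a proof.

\medskip\noindent\textbf{Lemma 4.}
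\emph{If an allowed flip at $z$ changes $\Pi$, there is an $n$-chain of excited sites at $z$.}

\medskip\noindent\emph{Proof.}
Let $z_1=z-e_i$ be an excitation that allows the flip. Suppose that $k<n$ and that we have found excitations such that $Z=\{z,z_1,\dots,z_k\}$ has diameter $l\le2^{k-1}$.

Assume that no other excitation lies within distance $l$ of $Z$. Then $Z$ does not interact with the other excitations during the first $l$ stages, and exactly its $\prec$-minimal sites survive these stages. The same holds for $Z\setminus\{z\}$, which has the same minimal sites because $z_1\prec z$. The flip would then leave $\Pi$ unchanged, a contradiction.

So there is another excitation $z_{k+1}$ within distance $l$ of $Z$. Adding it at most doubles the diameter. \hfill$\square$

\medskip
To control $\chi_4$ in an infinite system, we need to turn this local bottleneck into a decay of correlations at all distances.

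\medskip\noindent\textbf{Lemma 5.}
\emph{For every $K$ there is $C$ such that, if $1\le n\le n_-$, $t\le t_n^-=e^{W_n-C\delta}$ and $\xi=\beta^72^n$, then}
\begin{equation}
\phi\le C\rho\,(\beta^32^n)^d,\qquad
\langle|u|^p\rangle\le\phi\,\xi^p+e^{-K\beta}\quad(p=2,4).
\label{conf}
\end{equation}
\emph{For fixed $c$ we also have}
\begin{equation}
\sum_{\|y\|_1>\xi}\big|\langle m_0m_y\rangle-\phi^2\big|\le e^{-K\beta}.
\label{cov}
\end{equation}

\noindent\emph{Proof.}
Put $N=\lceil\beta^3\rceil$, and let $K'$ be a constant much larger than $K$. Tile the lattice by boxes $B$ of side $R$, and let $3B$ and $5B$ be the concentric cubes of sides $3R$ and $5R$. Call $B$ \emph{bad} if one of the following happens inside $5B$ during $[0,t]$:
\begin{itemize}
\item[(A)] a clock rings at a site that has an excited $n$-chain;
\item[(B)] $N$ distinct sites are excited at the same time, each within distance $3NL$ of the previous one.
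\end{itemize}

\emph{Step 1: bad boxes are rare.} Condition on the probes and on all the noise outside $5B$. The constraint is oriented, so the outside spins that act on $5B$ are not influenced by it. Each update preserves the equilibrium measure of $5B$. The spins in $5B$ thus have their equilibrium law at each time, and also just before and just after a ring.

Suppose that the event of Lemma 1(ii) holds for $5B$, with $K'$ in place of $K$. Counting rings, (A) has probability at most $t|5B|\max_zS_n(z)$. Every ball of radius $3NL$ has weight at most $1/2$ in $5B$, because $n\le n_-$. So (B) has probability at most $(1+t|5B|)\,|5B|\,2^{1-N}$. As $t\le e^{O(\beta^2)}$, both bounds are below $e^{-K'\beta}$ if the constant in $t_n^-$ is large.

Now take $j$ boxes whose indices agree modulo $7$, in lexicographic order. By orientation, the badness of the boxes earlier than $B$ does not depend on the noise in $5B$. The corresponding events of Lemma 1(ii) are independent. Successive conditioning gives
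\begin{equation}
\Pr(\text{all $j$ boxes are bad})\le(3e^{-K'\beta})^j.
\label{peierls}
\end{equation}

\emph{Step 2: good boxes confine the motion.} Let $V=\{x:m_x(t)=1\}$, and let $\mathcal N$ be the set of sites within distance $NL$ of an initial excitation. Let $B$ be good. By Lemma 4 and the absence of (A), the pruned set is constant in time within distance $NL$ of $3B$. Here we used $NL+L^2+L<R$.

Start from any site of $3B$ that is excited at some time. In the pruning at that time, move to a site that removes it, and repeat. The sites visited are distinct and the steps have length at most $L$. Since (B) does not occur, we reach the pruned set in fewer than $N$ steps. The site reached was therefore excited initially. Hence
\begin{equation}
V\cap3B\subset\mathcal N .
\label{near}
\end{equation}
This gives the bound on $\phi$.

Adjacent sites of $\mathcal N\cap3B$ are close to initial excitations that are at most $3NL$ apart. Using the absence of (B) again, every connected subset of $\mathcal N\cap3B$ has diameter less than $5N^2L$, which is much smaller than $\xi$ and $R$.

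\emph{Step 3: long paths.} By Step 2, a nearest-neighbor path in $V$ from the origin to distance $r\ge\xi/8$ meets only bad boxes. These include a connected set of $j=\lceil r/(dR)\rceil$ boxes containing the origin. There are at most $C^j$ such sets, and each contains at least $j/7^d$ boxes with equal indices modulo $7$. By (\ref{peierls}), the probability of such a path is at most
\begin{equation}
\exp\big(-K''\beta\lceil r/(dR)\rceil\big),
\label{tail}
\end{equation}
where $K''\to\infty$ with $K'$. The molecule moves only if $m_0=1$, and its path then lies in $V$. Since $R=e^{O(\beta)}$, summing (\ref{tail}) against powers of $r$ gives the moment bounds.

\emph{Step 4: correlations.} We use a disagreement argument in the spirit of Ref.~\cite{vdb}. Let $r=\|y\|_1>\xi$. Build a second copy of the system by redrawing the probes and the noise outside the ball $\|x\|_1<r/2$, and let $m_0'$ and $V'$ refer to it. The conditional means of $m_0$ and $m_y$, given the data in their respective balls, are independent. Therefore
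\[
|\langle m_0m_y\rangle-\phi^2|\le2\Pr(m_0\ne m_0').
\]

Except with probability $Cr^de^{-r/C}$, every site with $\|x\|_1\le r/4$ has a probe within Euclidean distance $r/(8d)$. The two copies then have the same $q_x$ and the same initial spins in this region. There the trajectories at $x$ can differ only if they differ at some $x-e_i$. A site where they differ belongs to $V\cup V'$.

So $m_0\ne m_0'$ forces a path in $V\cup V'$ from the origin to distance $r/8$. The set $\mathcal N$ is the same for both copies along this path. By Step 2, each box that the path meets is bad in at least one copy. In any set of $j$ such boxes, at least half are bad in the same copy. The count of Step 3 again gives a bound of the form (\ref{tail}), and summing over $y$ proves (\ref{cov}). \hfill$\square$

\subsection*{Relaxation time and diffusion}

We now prove Theorem 1(a) and Theorem 2, with $K$ fixed and large. Lemma 5 gives $\phi(t^-_{n_-})\le C\beta^{-3d}$. Lemma 3 and (\ref{pn}) give $\phi(t^+_{n_+})\to1$. Put $W=W_{n_+}$. Since $W-W_{n_-}=O(\ln^2\beta)$, we obtain $\ln\tau=W+O(\delta)$.

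For the upper bound on $D$, divide time into intervals of length $t$. Let $\psi$ be the mean displacement over one interval, as a function of the initial medium seen from the molecule. Let $\mathcal P_t$ be the semigroup of that medium. Time reversal changes the sign of the displacement. Two increments separated by $j\ge0$ intervals thus have covariance $-\langle\psi\cdot\mathcal P_{jt}\psi\rangle$, which is nonpositive by reversibility. It follows that $2dD\le\langle|u(t)|^2\rangle/t$ for every $t$. Taking $t=t^-_{n_-}$ in (\ref{conf}) gives $D\le e^{-W+C\delta}$.

For the lower bound, take $f$ in (\ref{var}) and put $G=1+f\circ T_{e_1}-f$ and $M=\{0,e_1\}$. Translation invariance gives $\langle G\rangle=1$ and $\langle\cE(G)\rangle\le4\langle\cE(f)\rangle$. By (\ref{two}),
\begin{equation}
1\le e^{C\beta}\Big[\big\langle(\Var_MG)^{1/2}\big\rangle+\langle n_0n_{e_1}G^2\rangle^{1/2}\Big].
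\label{one}
\end{equation}

Say that a level $n\ge n_+$ succeeds if $X_n$ contains an excitation. For $n=n_+$ we also require Lemma 1(i) in a cube containing $X_n$ and $Y_n$. Let $\pi_n$ be the probability that $n$ is the first level to succeed. Splitting according to this level, the Cauchy--Schwarz inequality and Lemma 2 give
\[
\big\langle(\Var_MG)^{1/2}\big\rangle\le\langle\cE(G)\rangle^{1/2}\Big[e^{(W+C\delta)/2}+\sum_{n>n_+}(\pi_n\bar A_n)^{1/2}\Big].
\]
Here $\bar A_n=e^{C(\beta^2+n+\beta\ln n)}$ bounds $A_n$ for all arrangements of the probes, because $Q_k\ge q_{\min}2^{dk}$. We have $\pi_n\le2e^{-\beta^3}$ for $n>n_+$, and $\pi_n\le\exp(-q_{\min}2^{d(n-1)})$ for $n>\beta^2$. The sum therefore tends to zero. Inserting the result in (\ref{one}) shows that the functional in (\ref{var}) is at least $e^{-W-C\delta}$. Thus $\ln(1/D)=W+O(\delta)$.

It remains to evaluate $W$. For fixed $c$ and $\rho2^{dn}\le1$, summing an arithmetic progression gives
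\begin{equation}
W_n=\frac{\ln^2\rho-\ln^2(\rho2^{dn})}{2d\ln2}+O(\beta),
\label{Wn}
\end{equation}
which proves Theorem 1(a). For $c=e^{-a\beta}$, the levels below $k_c=a\beta/(d\ln2)$ add $k_c\ln(\rho/q)+O(\beta)$. Moreover $\rho\asymp e^{-\beta(J-|\kappa|+\bar a)}$. Hence
\[
W=\frac{\beta^2}{2d\ln2}\big[(J-|\kappa|+\bar a)^2+2\bar a(|\kappa|-\bar a)\big]+O(\beta),
\]
and the bracket equals that of (\ref{dilute}). \hfill$\square$

\subsection*{Dynamic heterogeneity}

To prove Theorem 1(b), put $t_0=t_2^+$. Given $t\ge t_0$ with $\phi\le\rho^\epsilon$, let $n\le n_+$ be the largest level with $t_n^+\le t$. Lemma 3 and (\ref{pn}) imply $\rho2^{dn}\le\beta^C\rho^\epsilon$. Each of the next $O(\ln\beta)$ increments of $W_n$ is then at least $\frac\epsilon2\ln(1/\rho)$. Consequently there is $n'=n+O(\ln\beta)$ with $n'\le n_-$ and
\[
t_n^+\le t<t_{n+1}^+\le t_{n'}^- .
\]
We apply Lemma 3 at level $n$ and Lemma 5 at level $n'$. Since $2^{n'}\approx2^n$, we get $\phi\approx\rho2^{dn}$ and $\langle|u|^p\rangle\approx\phi2^{pn}$. With (\ref{Wn}), these give the first and third laws in (\ref{growth}).

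For the susceptibility, the same lemmas give, with $\xi=\beta^72^{n'}$,
\[
2^{dn}(p_n-e^{-K\beta})-C\xi^d\phi^2-e^{-K\beta}\le\chi_4\le C\xi^d\phi+e^{-K\beta}.
\]
The term $\xi^d\phi^2$ is negligible because $\phi\le\rho^\epsilon$. Both sides are therefore $\approx2^{dn}\phi\approx\phi^2/\rho$.

For part (c), consider first $t\le t_0$. Lemma 5 applies at a level $O(\ln\beta)$, so $\phi$ and $\langle|u|^4\rangle$ are at most $\beta^C\rho$, and $\alpha_2\to0$. For later times put $\zeta=\phi(\phi/\rho)^{2/d}$. Equations (\ref{ngp}) and (\ref{growth}) give
\[
\alpha_2\approx\rho^{-2/(d+2)}\,\frac{\zeta^{1+2/(d+2)}}{(1+\zeta)^2}.
\]
The last factor decays as a power both for $\zeta\to0$ and for $\zeta\to\infty$. The value $\zeta=1$ corresponds to $\phi=\rho^{2/(d+2)}$, which lies inside the window. The maximum therefore has the stated height and occurs at $\zeta\approx1$. The first law in (\ref{growth}) then gives $t^*$. \hfill$\square$

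\medskip
The Corollary follows once $\rho$ is known. For small probes $cq_{\max}\le\rho\le q_{\max}$, so $\rho\asymp qe^{\beta|\kappa|}$. For large probes
\[
\rho/q\sim\big\langle e^{-\beta\kappa(1+r_0)^{-s}}\big\rangle,\qquad
\Pr(r_0>r)=e^{-(1+o(1))\lambda v_dr^d}\quad(r\to\infty).
\]
Restricting to $r_0>r$ gives a lower bound on the average, and summing over shells of unit width gives a matching upper bound. As in Lifshitz's argument for rare holes \cite{lifshitz},
\[
\ln(q/\rho)\sim\min_{r>0}\big(\beta\kappa r^{-s}+\lambda v_dr^d\big)=\Gamma .
\]
Since $\Gamma\gg\ln\beta$, the resulting changes exceed the error terms of Theorem 1. \hfill$\square$

\subsection*{Comparison with simulations}

All the signs in the Corollary agree with those observed in Ref.~\cite{source}, and so does the shift of $t^*$. The two kinds of probes are not symmetric, however. Small probes change the coefficient of $1/T^2$ in $\ln\tau$, and thus the fragility. Large probes leave it unchanged and add a divergent correction. For $d=3$ and $s=6$, the range of a Lennard-Jones tail,
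\[
\Gamma=(3\beta\kappa)^{1/3}(2\pi\lambda)^{2/3}.
\]
The leading term of $\ln(D_0/D)$ is then proportional to $c^{2/3}T^{-4/3}$ for small fixed $c$. The tail matters. If $g$ has finite range and $\kappa>0$, then $\rho\asymp q$, and any effect of the probes lies within the error terms of Theorem 1.

Theorem 2 shows that small probes change the leading term of $\ln\tau$ exactly when $a<|\kappa|$. The threshold concentration is thus $e^{-|\kappa|/k_BT}$ on the exponential scale. Equivalently, at very small $c$ the effect sets in below $k_BT=|\kappa|/\ln(1/c)$.

The relation between packing and DH is also explicit. By (\ref{near}), the regions relaxed up to time $t_n^-$ surround initial excitations, outside rare bad boxes. For small probes at fixed $c$, a fraction $cq_{\max}/\rho\to1$ of these excitations sits on the probes.

Finally, Theorem 1 applies to the pure liquid. It gives $\ln D/\ln\tau\to-1$ in every dimension, which extends Blondel's conclusion \cite{blondel} beyond $d=1$. A fractional Stokes--Einstein law, of the kind fitted up to $d=10$ in Ref.~\cite{kim}, can therefore relate $D$ and $\tau$ only over a limited temperature range. The law $\chi_4\approx\phi^2/\rho$ has the form expected for independent mobile defects \cite{twbbb}, and is here proved for a cooperative model. In three dimensions we obtain $\alpha_2^*\approx\rho^{-2/5}$ and $t^*=\tau^{21/25+o(1)}$.

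\section{Conclusion}

We have determined how dilute packing defects modify diffusion and dynamic heterogeneity in a fragile facilitated liquid. The trends seen in simulations with $1\%$ of probes hold in this model at every fixed concentration and in every dimension, provided that large probes have a power-law tail. Their amplitudes diverge on cooling according to explicit laws, all governed by the excitation density $\rho$. Small probes change the fragility even at exponentially small concentrations.

These results have two limits. They are low-temperature statements about a lattice model, so for a molecular liquid they are predictions to be tested. They also control $\chi_4$ and $\alpha_2$ only while $\phi\le\rho^\epsilon$, for arbitrarily small $\epsilon$, which corresponds to times up to $\tau^{1-\epsilon^2+o(1)}$. This proves $\sup_t\chi_4\ge\rho^{-1+o(1)}$, but we have not proved a matching upper bound at times of order $\tau$, nor excluded a later peak of $\alpha_2$. For that reason we compared susceptibilities at equal relaxed fraction and not at their maxima.

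\begin{thebibliography}{99}
\bibitem{widmer} A. Widmer-Cooper, P. Harrowell and H. Fynewever, Phys. Rev. Lett. \textbf{93}, 135701 (2004).
\bibitem{kaufman} R. Zangi, S. A. Mackowiak and L. J. Kaufman, J. Chem. Phys. \textbf{126}, 104501 (2007).
\bibitem{source} S. Taamalli, H. Belmabrouk, V. V. Hoang and V. Teboul, arXiv:1702.04750.
\bibitem{heavy} \emph{Effect of heavy impurities on the dynamics of supercooled liquids}, arXiv:2003.00419.
\bibitem{jackle} J. J\"ackle and S. Eisinger, Z. Phys. B \textbf{84}, 115 (1991).
\bibitem{sollich} P. Sollich and M. R. Evans, Phys. Rev. Lett. \textbf{83}, 3238 (1999).
\bibitem{nef} L. Berthier and J. P. Garrahan, J. Phys. Chem. B \textbf{109}, 3578 (2005).
\bibitem{keys} A. S. Keys, L. O. Hedges, J. P. Garrahan, S. C. Glotzer and D. Chandler, Phys. Rev. X \textbf{1}, 021013 (2011).
\bibitem{cmrt} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields \textbf{140}, 459 (2008).
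\bibitem{blondel} O. Blondel, Ann. Appl. Probab. \textbf{25}, 1079 (2015).
\bibitem{cfm} P. Chleboun, A. Faggionato and F. Martinelli, Ann. Probab. \textbf{44}, 1817 (2016).
\bibitem{front} Y. Couzini\'e and F. Martinelli, arXiv:2112.14693.
\bibitem{shapira} A. Shapira, arXiv:1812.00774.
\bibitem{hartarsky} I. Hartarsky, arXiv:2104.07883.
\bibitem{twbbb} C. Toninelli, M. Wyart, L. Berthier, G. Biroli and J.-P. Bouchaud, Phys. Rev. E \textbf{71}, 041505 (2005).
\bibitem{kim} S. Kim \emph{et al.}, arXiv:1705.00095.
\bibitem{jung} Y. Jung, J. P. Garrahan and D. Chandler, Phys. Rev. E \textbf{69}, 061205 (2004).
\bibitem{spohn} H. Spohn, J. Stat. Phys. \textbf{59}, 1227 (1990).
\bibitem{cfm1} P. Chleboun, A. Faggionato and F. Martinelli, arXiv:1212.2399.
\bibitem{vdb} J. van den Berg and C. Maes, Ann. Probab. \textbf{22}, 749 (1994).
\bibitem{lifshitz} I. M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964).
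\end{thebibliography}

\end{document}
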